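\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\renewcommand{\qedsymbol}{q.e.d.}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Km}{\operatorname{Km}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}\quad}

\begin{document}
\title{On the number of isomorphic fibres\\ in a twistor family}
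\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $X$ be a $K3$ surface, $\omega_X$ a nonzero holomorphic $2$-form on it and
$\kappa$ a K\"ahler class. By Yau's theorem $\kappa$ is represented by a
hyperk\"ahler metric. The complex structures compatible with this metric fit
together into a smooth family of $K3$ surfaces over $\PP^1$, the
{\it twistor family} of $(X,\kappa)$. The periods of its fibres are the
oriented planes in the $3$-space
\[ W=\R\re\omega_X+\R\im\omega_X+\R\kappa\subset H^2(X,\R), \]
so no two fibres are isomorphic as marked surfaces.

In the moduli space of polarized $K3$ surfaces of a fixed degree, each surface
appears only finitely many times, by a theorem of Sterk \cite{St}. Does the same
hold in a twistor family, once the marking is forgotten? This cannot be decided
by a discreteness argument, because the integral orthogonal group has dense
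orbits in the period domain \cite{V2}.

In \cite{H3} Huybrechts gave a Hodge-theoretic proof of the finiteness in the
polarized case, valid for hyperk\"ahler manifolds; Serebrennikov \cite{Se} has
since extended the result to all projective manifolds with torsion canonical
bundle. In the same paper Huybrechts took up the finiteness problem for twistor
families, and obtained a positive result for the families associated with
polarized $K3$ surfaces of CM type (see also \cite{H4}). To our knowledge the
general case has remained open.

We show that the answer is negative, even when $\kappa$ is an ample class.

\begin{thm}\label{infinite}
Let $C_1=\C/(\Z+\Z i)$ and $C_2=\C/(\Z+\Z(1+\sqrt2)i)$. The Kummer surface
$X=\Km(C_1\times C_2)$ has an ample class $H$ with $H^2=192$ such that
infinitely many fibres of the twistor family of $(X,H)$ are isomorphic to $X$.
\end{thm}

The fibres in question come from those solutions of a Pell equation whose two
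coordinates are, up to a fixed factor, sums of two squares. The next theorem
says that every example has to be of such an arithmetic nature. In it the
K\"ahler class is arbitrary and no fibre is assumed to be projective.

\begin{thm}\label{finite}
Suppose that infinitely many fibres of a twistor family are isomorphic to one
$K3$ surface $Y$. Then the $3$-space $W$ and the period of $Y$ are algebraic,
and $Y$ is not a projective $K3$ surface with complex multiplication.
\end{thm}

In particular, all but countably many $K3$ surfaces occur finitely often in
every twistor family. Together with a transcendence theorem of Tretkoff this
gives the following extension of the CM case.

\begin{cor}\label{numberfield}
A $K3$ surface defined over a number field is isomorphic to only finitely many
fibres of any twistor family.
\end{cor}

These finite numbers are not bounded, even within one family.

\begin{thm}\label{fermat}
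For every integer $l\ge0$ there is a $K3$ surface over a number field which is
isomorphic to exactly $2^{l+2}$ fibres of the twistor family of the Fermat
quartic with its hyperplane class.
\end{thm}

Finally, the example propagates to higher dimensions. The hypothesis below
holds for $K3$ surfaces and for all known hyperk\"ahler manifolds.

\begin{thm}\label{dense}
Fix a deformation class of compact hyperk\"ahler manifolds with $b_2\ge7$. Among
the $3$-spaces of its twistor families, those belonging to a family with
infinitely many mutually isomorphic fibres form a countable dense subset.
\end{thm}

The proof of Theorem \ref{infinite} in Section \ref{kummer} does not depend on
the two sections before it.

\bigskip\noindent{\bf Notation and conventions.}

Lattices are integral and nondegenerate. We write $\langle x,y\rangle$ for the
form on a lattice $\Lambda$ and for its bilinear extensions to $\Lambda_\R$ and
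$\Lambda_\C$, and $O(\Lambda)$ for the group of isometries. $\Lambda(m)$ is
$\Lambda$ with the form multiplied by $m$, $U$ is the hyperbolic plane, and
$\langle m\rangle$ is the lattice generated by a vector of square $m$. A real
subspace is {\it positive} if the form is positive definite on it.

The group $\Aut(\C)$ of field automorphisms acts on
$\Lambda_\C=\Lambda\otimes\C$ through the second factor. This action commutes
with $\End(\Lambda)$, and
$\langle\sigma x,\sigma y\rangle=\sigma\langle x,y\rangle$. For a real subspace
$V$ we abbreviate $\sigma(V_\C)$ to $\sigma V$. A real or complex subspace is
{\it algebraic} if its complex span is defined over $\Qbar$, or equivalently is
stable under the normal subgroup $G_0=\Aut(\C/\Qbar)$.

For a $K3$ surface $X$, $T_X$ is the transcendental lattice. The
{\it period plane} $P_X$ is the positive plane with oriented basis
$\re\omega_X,\im\omega_X$. The period $\C\omega_X$ is algebraic if and only if
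$P_X$ is. Given a twistor family, we identify the second cohomology lattices of
all its fibres with one lattice $\Lambda$. Then sending a fibre to its period
plane is a bijection from $\PP^1$ to the set of oriented planes in $W$. By the
Torelli theorem, two fibres are isomorphic if and only if their oriented period
planes lie in the same $O(\Lambda)$-orbit. See \cite[Chapter 7]{H2} for these
facts.

\section{Finiteness of isomorphic fibres}\label{finiteness}

In this section $\Lambda$ is any lattice of signature $(3,n)$,
$W\subset\Lambda_\R$ is a positive $3$-space and $P\subset W$ is a plane.
Changing the sign of the form on the negative definite space $W^\perp$ gives a
Euclidean norm $\|\cdot\|$ on $\Lambda_\R$, which we extend to a Hermitian norm
on $\Lambda_\C$. It is invariant under the compact group
$K=O(W)\times O(W^\perp)$.

\begin{dfn}\quad
\begin{enumerate}
\item A {\it returning sequence} for $(W,P)$ is an infinite sequence
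$g_k\in O(\Lambda)$ such that the planes $P_k=g_kP$ are pairwise distinct and
contained in $W$.
\item $P$ is {\it of CM type} if for every $\sigma\in\Aut(\C)$ the space
$\sigma P$ is either $P_\C$ or the complexification of a negative definite plane
orthogonal to $P$.
\end{enumerate}
\end{dfn}

A subsequence of a returning sequence is again one, and we pass to subsequences
without changing the notation. Note that
\begin{equation}\label{conj}
g_k(\sigma P)=\sigma P_k\subset\sigma W\qquad\text{for all }\sigma\in\Aut(\C).
\end{equation}
The maps $g_k$ are bounded on $P$. Our task is to control them on the conjugates
$\sigma P$.

\begin{lem}\label{bounded}
Let $\lambda:\End(\Lambda)\to\C$ be a group homomorphism and $S$ a subset of
$\End(\Lambda)$. If $\sigma(\lambda(S))$ is bounded for every
$\sigma\in\Aut(\C)$, then $\lambda(S)$ is finite.
\end{lem}

\begin{proof}
The span of all $\sigma\circ\lambda$ in $\Hom(\End(\Lambda),\C)$ is stable under
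$\Aut(\C)$, hence defined over $\Q$. So it has a basis of $\Z$-valued
homomorphisms. Each of them is a finite linear combination of the
$\sigma\circ\lambda$, so it is bounded on $S$ and takes finitely many values
there. The same is then true of $\lambda$.
\end{proof}

The next lemma says that a returning sequence expands in only one direction.

\begin{lem}\label{rankone}
After passing to a subsequence of a returning sequence, there are vectors
$v_k\in\Lambda_\R$ converging to a vector $v\notin W^\perp$, and linear forms
$l_k$ on $\Lambda_\C$, such that
\begin{equation}\label{approx}
\|g_ky-l_k(y)v_k\|\le\|y\|\qquad\text{for all }y\in\Lambda_\C.
\end{equation}
In particular, if $\|g_ky\|\to\infty$, then the lines $\C g_ky$ converge to
$\C v$.
\end{lem}

\begin{proof}
We have $n\ge1$, since $O(\Lambda)$ is infinite. Take vectors
$a\in W\cap P^\perp$ and $a'\in W^\perp$ of norm $1$ and put
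$u_\pm=(a\pm a')/\sqrt2$. These are isotropic, and orthonormal for the Euclidean
norm. Let $b_t$ be the isometry which multiplies $u_\pm$ by $t^{\pm1}$ and fixes
the orthogonal complement of $u_+,u_-$.

Since $g_kP\subset W$, we can multiply $g_k$ on the left by an element of $K$ so
that it fixes $P$ pointwise. The Cartan decomposition of
$O(P^\perp)\cong O(1,n)$ then gives $g_k=h_kb_{t_k}h'_k$ with $h_k,h'_k\in K$
and $t_k\ge1$. Now $b_{t_k}$ differs from a map with image $\C u_+$ by an
operator of norm at most $1$. Hence (\ref{approx}) holds with $v_k=h_ku_+$. Any
limit $v$ of the $v_k$ is a nonzero real isotropic vector, so it does not lie in
the definite space $W^\perp$.
\end{proof}

We shall need two classical results of diophantine geometry. The unit group of
a finitely generated subring of $\C$ is finitely generated
\cite[Chapter 2]{La}. By a theorem of Lang \cite[Chapter 8]{La}, an irreducible
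curve in $(\C^*)^2$ which contains infinitely many points of a finitely
generated subgroup is a translate of a subtorus. They rule out the case in which
the planes $P_k$ turn about a fixed axis.

\begin{prop}\label{axis}
Let $g_k$ be a returning sequence and $0\ne e\in W$. Then the linear form
$x\mapsto\langle g_kx,e\rangle$ on $P$ cannot be independent of $k$.
\end{prop}

\begin{proof}
Assume that it is. Put $N=W\cap e^\perp$. For $x\in P$, the length of the
projection of $g_kx$ to $N$ does not depend on $k$. Hence $g_k|_P=r_kg_1|_P$ for
some $r_k\in O(W)$ fixing $e$. We pass to a subsequence on which $\det r_k$ is
constant, and then replace $P$ by the first plane of the sequence. Thus we may
assume
\[ g_k|_P=r_k|_P,\qquad r_k\text{ a rotation of $W$ about the axis }\R e. \]
The $r_k$ are distinct and $P\neq N$, because the planes $r_kP$ are distinct.

Choose $x\in P$ outside $N\cup\R e$, and write $x=x_0+x_++x_-$, where
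$x_0\in\R e$ and $x_\pm$ lie on the two isotropic lines of $N_\C$. These three
vectors form a basis of $W_\C$, and
\[ g_kx=x_0+\eta_kx_++\eta_k^{-1}x_- \]
with pairwise distinct complex numbers $\eta_k$ of absolute value $1$. We have
$\eta_k^{\pm1}=\langle g_kx,x_\mp\rangle/\langle x_+,x_-\rangle$, and the
right-hand side is additive in $g_k\in\End(\Lambda)$. This has two consequences.
First, all $\eta_k$ are units of one finitely generated subring of $\C$.
Second, by Lemma \ref{bounded} there is $\sigma\in\Aut(\C)$ such that
$\zeta_k=\sigma(\eta_k)$ tends to infinity along a subsequence.

Applying $\sigma$, we get
$g_k(\sigma x)=\sigma x_0+\zeta_k\,\sigma x_++\zeta_k^{-1}\sigma x_-$. By Lemma
\ref{rankone} the vector $\sigma x_+$ is a multiple of $v$, so it is not
orthogonal to $W$. Therefore the coefficient of $\zeta$ in the Laurent
polynomial
\[ F(\eta,\zeta)=\langle x_0+\eta x_++\eta^{-1}x_-,\
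\sigma x_0+\zeta\,\sigma x_++\zeta^{-1}\sigma x_-\rangle-\langle x,\sigma x\rangle \]
is not zero. Since $g_k$ is an isometry, $F(\eta_k,\zeta_k)=0$. The points
$(\eta_k,\zeta_k)$ lie in a finitely generated subgroup of $(\C^*)^2$. By Lang's
theorem there are integers $(a,b)\ne(0,0)$ such that $\eta_k^a\zeta_k^b$ takes
the same value for infinitely many $k$. As $|\eta_k|=1$ and
$|\zeta_k|\to\infty$, we have $b=0$. This contradicts the fact that the
$\eta_k$ are distinct.
\end{proof}

Now we come to the lattice-theoretic form of Theorem \ref{finite}.

\begin{thm}\label{lattice}
If $(W,P)$ has a returning sequence, then $W$ and $P$ are algebraic and $P$ is
not of CM type.
\end{thm}

\begin{proof}
We fix a returning sequence as in Lemma \ref{rankone}.

\step{1} $W$ is algebraic.

Put $V=\bigcap_{\tau\in G_0}\tau W$. Since $G_0$ is normal, we have
$\sigma V=\bigcap_{\tau\in G_0}\tau\sigma W$ for every $\sigma\in\Aut(\C)$. In
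particular $V$ is stable under complex conjugation.

\medskip\noindent{\bf Claim.}\quad{\it For $\sigma\in\Aut(\C)$ and $x\in P$, the
distance from $g_k(\sigma x)$ to $\sigma V$ is bounded.}\medskip

Put $y=\sigma x$ and suppose that the distance tends to infinity along a
subsequence. Let $E$ be the span of the orbit $G_0y$. By (\ref{approx}),
$l_k|_E\ne0$ for large $k$. Write $l_k|_E=R_km_k$, where $R_k>0$ and the linear
form $m_k$ has norm $1$. We may assume that $m_k$ converges to some $m\neq0$.

Let $Z\subset E\times\mathrm{Gr}(3,\Lambda_\C)$ be the Zariski closure of the
$G_0$-orbit of $(y,\sigma W)$. This orbit is the set of generic complex points
of an irreducible variety over $\Qbar$, so $Z$ is irreducible. The form $m$ does
not vanish identically on $Z$. Hence the points $(\tau y,\tau\sigma W)$ with
$m(\tau y)\ne0$ are dense in $Z$. It follows that a vector which lies in
$\tau\sigma W$ for all these $\tau$ lies in $\sigma V$. So we can find
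$\tau_1,\dots,\tau_r\in G_0$ with
\[ m(\tau_jy)\ne0\quad(1\le j\le r),\qquad
\tau_1\sigma W\cap\dots\cap\tau_r\sigma W=\sigma V. \]
By (\ref{conj}) and (\ref{approx}), the vector $m_k(\tau_jy)R_kv_k$ stays at
bounded distance from $\tau_j\sigma W$. Thus $R_kv_k$ stays at bounded distance
from each of these subspaces, and hence from their intersection $\sigma V$.
Since $g_ky-m_k(y)R_kv_k$ and $m_k(y)$ are bounded, so is the distance from
$g_ky$ to $\sigma V$. This contradiction proves the claim.

If $W$ is not algebraic, then $V$ is the complexification of a proper subspace
of $W$. Take $0\ne e\in W$ orthogonal to $V$. Then $\sigma e$ is orthogonal to
$\sigma V$, and by the claim
$\sigma\langle g_kx,e\rangle=\langle g_k(\sigma x),\sigma e\rangle$ is bounded
for all $\sigma$ and all $x\in P$. By Lemma \ref{bounded}, applied for a basis
of $P$, the form $x\mapsto\langle g_kx,e\rangle$ is constant along a
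subsequence. This is impossible by Proposition \ref{axis}.

\step{2} $P$ is algebraic.

Otherwise $\tau P\ne P_\C$ for some $\tau\in G_0$. By Step 1 we have
$\tau W=W_\C$, so $P_\C+\tau P=W_\C$. Then (\ref{conj}) gives $g_kW=W$. Hence
all $g_k$ lie in the finite group $K\cap O(\Lambda)$, which is absurd.

\step{3} $P$ is not of CM type.

Assume that it is. The maps $g_k|_P$ are distinct, so by Lemma \ref{bounded}
there are $\sigma$ and $x\in P$ with $\|g_k(\sigma x)\|\to\infty$ along a
subsequence. Then $v\in\sigma W$ by (\ref{conj}) and Lemma \ref{rankone}. Hence
the orthogonal projection $\pi:\sigma W\to W_\C$ is not zero. Moreover
$\sigma P\ne P_\C$, because the $g_k$ are bounded on $P_\C$. So $\sigma P$ is
orthogonal to $P$, and $\sigma P_k$ is orthogonal to $P_k$. If $a_k\in W$ is a
nonzero normal vector of $P_k$, this means
\[ \pi(\sigma P_k)\subset\C a_k. \]
In particular $\pi$ is not injective, and its image is a proper subspace of
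$W_\C$. The kernel of $\pi$ contains at most one of the distinct planes
$\sigma P_k$. Discarding that term, we see that all $a_k$ lie in the image of
$\pi$. So they do not span $W$, and there is $0\ne e\in W$ with $e\in P_k$ for
all $k$.

Put $e_k=g_k^{-1}e\in P$. For any $\tau\in\Aut(\C)$ we have
$\tau e_k=g_k^{-1}(\tau e)\in\tau P$. The real and imaginary parts of
$\tau e_k$ therefore lie in a fixed definite plane, and their squares do not
depend on $k$. Thus $\tau e_k$ is bounded. By Lemma \ref{bounded} for
$S=\{g_k^{-1}\}$, the vector $e_k$ is constant along a subsequence. As
$\langle g_kx,e\rangle=\langle x,e_k\rangle$ for $x\in P$, we again contradict
Proposition \ref{axis}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $P$ be the period plane of one of the fibres isomorphic to $Y$. Each plane
has only two orientations, so the other such fibres provide a returning
sequence for $(W,P)$. By Theorem \ref{lattice}, it remains to check that $P_Y$
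is of CM type when $Y$ is projective with complex multiplication.

In that case $T_{Y}\otimes\Q$ is a one-dimensional vector space over the CM
field $F$ of its Hodge endomorphisms, and the adjoint of $f\in F$ is $\bar f$
\cite{Za}. So $T_{Y}\otimes\C$ is the direct sum of eigenlines $L_\iota$ indexed
by the embeddings $\iota:F\to\C$, and the spaces $L_\iota\oplus L_{\bar\iota}$
are complexifications of mutually orthogonal real planes. One of these planes is
$P_Y$, and the others are negative definite. Since $F$ is a CM field,
$\Aut(\C)$ permutes the spaces $L_\iota\oplus L_{\bar\iota}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{numberfield}]
By Tretkoff \cite{Tr}, a projective $K3$ surface which is defined over $\Qbar$
and has an algebraic period has complex multiplication. So a surface defined
over a number field never satisfies the conclusion of Theorem \ref{finite}.
\end{proof}

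\section{The twistor family of the Fermat quartic}

Recall from Shioda and Inose \cite{SI} that $Y\mapsto T_Y$ is a bijection
between isomorphism classes of $K3$ surfaces of Picard number $20$ and of
oriented positive definite even lattices of rank $2$, and that all these
surfaces are defined over number fields.

\begin{proof}[Proof of Theorem \ref{fermat}]
Let $X$ be the Fermat quartic and $h$ its hyperplane class. It is known that
$T_X\cong\langle8\rangle\oplus\langle8\rangle$ \cite[Chapter 3]{H2}. If
$\xi+ch\in\Lambda$ with $\xi\in T_X\otimes\R$ and $c\in\R$, then intersecting
with a line on $X$ shows that $c\in\Z$. Hence
\[ W\cap\Lambda=\Z h\oplus T_X\cong
\langle4\rangle\oplus\langle8\rangle\oplus\langle8\rangle. \]

Let $m$ be a product of $l$ distinct primes congruent to $1$ modulo $4$, and let
$Y$ be the $K3$ surface with $T_Y\cong\langle4\rangle\oplus\langle8m\rangle$.
This lattice has an isometry reversing the orientation. So the fibres
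isomorphic to $Y$ correspond to the primitive sublattices of $W\cap\Lambda$
isometric to $T_Y$, each taken with both orientations.

The only vectors of square $4$ in $W\cap\Lambda$ are $\pm h$. Therefore such an
oriented sublattice has a unique oriented basis $(h,u)$ with $u\in T_X$ and
$u^2=8m$. Conversely every such $u$ occurs, since it is primitive, $m$ being
square-free. The number of fibres is thus the number of $(a,b)\in\Z^2$ with
$a^2+b^2=m$, which is $2^{l+2}$.
\end{proof}

\section{A Kummer surface which occurs infinitely often}\label{kummer}

Put $\ep=1+\sqrt2$ and $\ep'=1-\sqrt2$. These are the roots of
$\delta^2=2\delta+1$. Let $C_1$, $C_2$ and $X$ be as in Theorem \ref{infinite}
and $\Lambda=H^2(X,\Z)$.

\medskip\noindent{\bf The polarization.}
The natural morphism $X\to(C_1/\pm1)\times(C_2/\pm1)=\PP^1\times\PP^1$ has
degree $2$, and the curves it contracts are the sixteen exceptional curves of
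the Kummer construction. Let $A$ and $B$ be the fibre classes of $X\to C_2/\pm1$
and $X\to C_1/\pm1$ respectively. The curves $C_1\times\{c\}$ with $2c=0$ give
four disjoint smooth rational curves $E_1,\dots,E_4$ on $X$. We have
\[ A^2=B^2=0,\quad AB=2,\quad AE_j=0,\quad BE_j=1, \]
and each exceptional curve $G$ meets $\sum E_j$ once. Put
\[ H=3A+10B+E_1+E_2+E_3+E_4. \]
Then $H^2=120+80-8=192$, $HE_j=8$ and $HG=1$. Any other irreducible curve has
positive degree on $3A+10B$ and nonnegative degree on $\sum E_j$. So $H$ is
ample by the Nakai--Moishezon criterion.

\medskip\noindent{\bf The period.}
Since $i\ep$ is not quadratic over $\Q$, the curves $C_1$ and $C_2$ are not
isogenous. Hence $T=T_X$ is Hodge isometric to
$(H^1(C_1,\Z)\otimes H^1(C_2,\Z))(2)$, see \cite[Chapter 3]{H2}. Take oriented
bases $a_j,b_j$ of $H^1(C_j,\Z)$ such that the holomorphic $1$-forms are
$a_1+ib_1$ and $a_2+i\ep b_2$. Their product is
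\[ \omega_X=(a_1a_2-\ep\,b_1b_2)+i\,(b_1a_2+\ep\,a_1b_2). \]
We identify $T$ with $\Z[i]^2$, and the real space $T_\R$ with $\C^2$, by
\[ z_1\,a_1a_2+z_2\,b_1a_2-w_1\,b_1b_2+w_2\,a_1b_2\ \longleftrightarrow\
(z_1+iz_2,\ w_1+iw_2). \]
The form on $T\cong U(2)^{\oplus2}$ becomes
$\langle(z,w),(z',w')\rangle=2\re(z\bar w'+w\bar z')$. For
$\delta\in\{\ep,\ep'\}$ and $\alpha\in\C$ put
$p_\delta(\alpha)=(\alpha,\delta\alpha)$. Then
$T_\R=p_\ep(\C)\oplus p_{\ep'}(\C)$ as a vector space, and
\begin{equation}\label{gram}
\langle p_\gamma(\alpha),p_\delta(\beta)\rangle
=2(\gamma+\delta)\re(\alpha\bar\beta)\qquad(\gamma,\delta\in\{\ep,\ep'\}).
\end{equation}
We have $\re\omega_X=p_\ep(1)$ and $\im\omega_X=p_\ep(i)$. So the period plane
is $P=p_\ep(\C)$, and the $3$-space of the twistor family is $W=P+\R H$.

\medskip
We now construct embeddings of $T$ into $L=T\oplus\Z H$ which send $P$ into $W$.

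\begin{dfn}
A pair $(\mu,\nu)$ of nonzero Gaussian integers is a {\it Pell pair} if the
integers $s=|\mu|^2$ and $t=24|\nu|^2$ satisfy
\begin{equation}\label{pell}
s^2-2st-t^2=1.
\end{equation}
\end{dfn}

The following lemma uses the same repeated factorization which shows that
$3^{2^k}-1$ is always a sum of two squares.

\begin{lem}\label{pairs}
There are Pell pairs with infinitely many different ratios $t/s$.
\end{lem}

\begin{proof}
Put $(s_0,t_0)=(29,12)$ and
\[ s_{k+1}=s_k^2+t_k^2,\qquad t_{k+1}=2t_k(s_k-t_k). \]
This means $s_{k+1}-\ep t_{k+1}=(s_k-\ep t_k)^2$. The left-hand side of
(\ref{pell}) is the norm of $s-\ep t$, and $(s_0,t_0)$ is a solution. So every
$(s_k,t_k)$ is a solution. It follows that for $k\ge1$
\[ s_k-t_k=s_{k-1}^2-2s_{k-1}t_{k-1}+3t_{k-1}^2=1+4t_{k-1}^2, \]
and hence $t_{k+1}=2(1+4t_{k-1}^2)\,t_k$. Also $t_1=408=24\cdot17$. Now put
\[ \mu_k=s_{k-1}+it_{k-1},\qquad \nu_1=4+i,\qquad
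\nu_{k+1}=(1+i)(1+2it_{k-1})\,\nu_k. \]
Then $s_k=|\mu_k|^2$ and $t_k=24|\nu_k|^2$ for all $k\ge1$. The fractions
$t_k/s_k$ are reduced by (\ref{pell}) and have increasing denominators.
\end{proof}

Let $M$ be the group automorphism $(z,w)\mapsto(w,z+2w)$ of $T$. It acts on
$p_\delta(\C)$ as multiplication by $\delta$. Given a Pell pair and $\xi\in T$,
write $(s-tM)\xi=(z,w)$ and define
\[ \vp(\xi)=\mu^2(z,w)-24\,\nu^2M^{-1}(\bar z,\bar w)
+\re\bigl(\mu\bar\nu(w-z)\bigr)H. \]
All coefficients are integral, so $\vp$ is a group homomorphism $T\to L$.

\begin{prop}\label{embedding}
The map $\vp$ has the following properties.\\
{\rm(1)} It preserves the bilinear form, and $\vp(P)\subset W$.\\
{\rm(2)} It extends to an element of $O(\Lambda)$.\\
{\rm(3)} The plane $\vp(P)$ determines the ratio $t/s$.
\end{prop}

\begin{proof}
(1) Put $\rho(\alpha)=\re(\mu\bar\nu\alpha)$ and
$q_\delta(\alpha)=\mu^2\alpha-24\,\delta^{-1}\nu^2\bar\alpha$. On the eigenspaces
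of $M$, the real linear extension of $\vp$ is given by
\begin{equation}\label{eigen}
\vp(p_\delta(\alpha))=(s-\delta t)
\Bigl(p_\delta\bigl(q_\delta(\alpha)\bigr)+(\delta-1)\rho(\alpha)H\Bigr).
\end{equation}
Taking $\delta=\ep$ we see that $\vp(P)\subset W$.

Let $\gamma,\delta\in\{\ep,\ep'\}$. Using
$\re(\mu^2\bar\nu^2\alpha\beta)=2\rho(\alpha)\rho(\beta)-|\mu\nu|^2\re(\alpha\bar\beta)$
and $24|\mu\nu|^2=st$, we compute
\begin{align*}
\re\bigl(q_\gamma(\alpha)\overline{q_\delta(\beta)}\bigr)
&=\Bigl(s^2+\frac{t^2}{\gamma\delta}\Bigr)\re(\alpha\bar\beta)
-24\Bigl(\frac1\gamma+\frac1\delta\Bigr)\re(\mu^2\bar\nu^2\alpha\beta)\\
&=\Bigl(s+\frac t\gamma\Bigr)\Bigl(s+\frac t\delta\Bigr)\re(\alpha\bar\beta)
-48\,\frac{\gamma+\delta}{\gamma\delta}\,\rho(\alpha)\rho(\beta).
\end{align*}
Since $\delta-\delta^{-1}=2$, equation (\ref{pell}) says that
$(s-\delta t)(s+t/\delta)=1$, and likewise for $\gamma$. Combining this with
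(\ref{gram}), (\ref{eigen}) and $H^2=192$, we obtain
\[ \langle\vp(p_\gamma(\alpha)),\vp(p_\delta(\beta))\rangle
=2(\gamma+\delta)\re(\alpha\bar\beta)
+c\,(s-\gamma t)(s-\delta t)\rho(\alpha)\rho(\beta), \]
where
\[ c=192(\gamma-1)(\delta-1)-96\,\frac{(\gamma+\delta)^2}{\gamma\delta}. \]
If $\gamma=\delta$, then $c=384-384=0$. If $\gamma\ne\delta$, then
$\gamma+\delta=2$ and $\gamma\delta=-1$, so $c=-384+384=0$. By (\ref{gram}),
$\vp$ preserves the form.

(2) In the integral lattice $L(1/2)$ the sublattice
$\vp(T)(1/2)\cong U^{\oplus2}$ is unimodular, hence a direct summand. Moreover
$L$ is primitive in $\Lambda$, because $T$ is primitive and an exceptional curve
$G$ is orthogonal to $T$ and satisfies $HG=1$. So $\vp:T\to\Lambda$ is a
primitive embedding. By Nikulin \cite[Theorem 1.14.4]{Ni}, any two primitive
embeddings of an even lattice of signature $(2,2)$ into the $K3$ lattice differ
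by an element of $O(\Lambda)$. We apply this to $\vp$ and the inclusion.

(3) The vectors of square $4\ep$ in $\vp(P)$ are the $\vp(p_\ep(\alpha))$ with
$|\alpha|=1$. By (\ref{eigen}), the maximum of their intersection numbers with
$H$ is $192\sqrt2\,(s-\ep t)|\mu\nu|$. So the plane determines the number
\[ (s-\ep t)^2st=\frac{st}{(s+t/\ep)^2}=\frac{r}{(1+r/\ep)^2},\qquad r=\frac ts. \]
This is a strictly increasing function of $r$ on $[0,\ep]$. As $s-\ep t>0$, we
have $0<r<\ep^{-1}$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
Orient $\vp(P)$ by means of $\vp$. By Proposition \ref{embedding} (1) it is the
period plane of a fibre of the twistor family of $(X,H)$. By (2) and the Torelli
theorem this fibre is isomorphic to $X$. By (3) and Lemma \ref{pairs} we obtain
infinitely many fibres in this way.
\end{proof}

\begin{rem}
(1) The period of $X$ is algebraic, but $C_2$ has no complex multiplication, as
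Theorem \ref{finite} requires.\\
(2) Along the sequence of Lemma \ref{pairs} the ratio $t/s$ tends to $\ep^{-1}$.
So the accumulation points of our fibres lie on one circle of latitude of the
twistor sphere with pole $X$, or on its antipodal circle.\\
(3) The conditions in Theorem \ref{finite} are only necessary. We do not
classify the algebraic pairs $(W,P)$ which have a returning sequence.
\end{rem}

\section{Twistor families of hyperk\"ahler manifolds}

By a {\it hyperk\"ahler manifold} we mean a simply connected compact K\"ahler
manifold whose space of holomorphic $2$-forms is spanned by a symplectic form.
We fix a deformation class and let $\Lambda$ be the second cohomology lattice
with the Beauville--Bogomolov form, of signature $(3,b_2-3)$. Twistor families
and their periods are described as in the surface case \cite{H1}.

Let $\mathcal W$ be the set of positive $3$-spaces in $\Lambda_\R$ which belong
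to a marked twistor family in this class. It is open in the Grassmannian, by
the local Torelli theorem \cite{Be} and the openness of the K\"ahler condition.
We use the following three facts.
\begin{enumerate}
\item[(A)] A given lattice has only finitely many isometric embeddings into
$\Lambda$ up to $O(\Lambda)$. This is a case of the theorem of Borel and
Harish-Chandra on closed orbits \cite[Theorem 6.9]{BH}.
\item[(B)] A hyperk\"ahler manifold with an integral $(1,1)$-class of positive
square is projective \cite{H1}.
\item[(C)] If $b_2\ge7$, the projective manifolds in our class whose second
cohomology is Hodge isometric to a given one form finitely many isomorphism
classes. Indeed, they form finitely many birational classes, by the global
Torelli theorem and the finiteness of the index of the monodromy group in
$O(\Lambda)$ \cite{V1,Ma}. Each birational class contains finitely many
hyperk\"ahler manifolds \cite{MY,AV}.
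\end{enumerate}

\begin{proof}[Proof of Theorem \ref{dense}]
An isomorphism between two fibres induces an element of $O(\Lambda)$ carrying
one period plane to the other. So by Theorem \ref{lattice} the $3$-spaces in
question are algebraic, and there are only countably many of them.

For the density we keep the notation $T,L,P,W$ of Section \ref{kummer}. Let
$\vp_k:T\to L$ be embeddings constructed there with pairwise distinct planes
$\vp_k(P)$. Since $b_2\ge7$, two applications of Meyer's theorem show that
$\Lambda_\Q$ is the orthogonal sum of $U_\Q^{\oplus2}$ and a space of signature
$(1,b_2-5)$. On the other hand $L_\Q\cong U_\Q^{\oplus2}\oplus\langle192\rangle_\Q$,
and the isometry class of $U_\Q$ is not changed by rescaling. Hence there is an
embedding $j:L_\Q\to\Lambda_\Q$ which multiplies the form by a positive rational
number. We may compose $j$ with any element of $O(\Lambda_\Q)$. This group is
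dense in $O(\Lambda_\R)$, both being generated by reflections, and
$O(\Lambda_\R)$ acts transitively on the positive $3$-spaces. So the spaces
$j(W)$ which lie in the open set $\mathcal W$ are dense in it.

Take a twistor family with $3$-space $j(W)$. Replacing $j$ by an integral
multiple, we may assume $j(L)\subset\Lambda$. The maps $j\vp_k$ are isometric
embeddings of one and the same rescaling of $T$ into $\Lambda$. By (A)
infinitely many of them lie in a single $O(\Lambda)$-orbit. The fibres with the
corresponding oriented period planes $j\vp_k(P)\subset j(W)$ have Hodge
isometric second cohomology. They are projective by (B), because the orthogonal
complement of $j\vp_k(T)$ in $\Lambda$ has signature $(1,b_2-5)$. By (C)
infinitely many of these fibres are mutually isomorphic.
\end{proof}

\end{document}
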